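\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}}
\def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\cA{{\mathcal A}}  \def\cK{{\mathcal K}}
\def\bL{{\mathbf L}}   \def\bS{{\mathbf S}}
\def\wt{\widetilde}
\def\uphar{{\upharpoonright\,}}
\def\ran{{\rm ran\,}}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}
\title[Schur parameters and shorted operators]
{A short proof of Arlinski\u{\i}'s formulas for Schur parameters and
Kre\u{\i}n shorted operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A48, 47A56, 47A57, 47A64, 47B35, 93B05, 93B07}

\begin{abstract}
Arlinski\u{\i} expressed the Kre\u{\i}n shorted operators of the squared
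defect operators of contractive analytic Toeplitz matrices, finite and
infinite, through the Schur parameters of the symbol. We derive his formulas,
for arbitrary operator-valued Schur functions, directly from the definitions.
One step of the Schur algorithm is a change of variable in the infimum that
defines the shorted operator, and the passage to the infinite matrix is an
interchange of two infima. His criteria for controllability and observability,
and for centrality and uniqueness of a solution to the Schur problem, follow.
\end{abstract}
\maketitle

\section{Introduction}
We first fix the definitions and then describe the theorem and its history.
Subsections \ref{problem} and \ref{systems} are needed only for the
applications.

\subsection{Notations}
Hilbert spaces are complex and may have any dimension, including zero. We write
$\bL(\sM,\sN)$ for the bounded operators from $\sM$ to $\sN$, and $P_\cK$ for
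the orthogonal projection onto a subspace $\cK$. The \textit{Schur class}
$\bS(\sM,\sN)$ consists of the holomorphic functions on the unit disk whose
values are contractions in $\bL(\sM,\sN)$. For a contraction
$\Gamma\in\bL(\sM,\sN)$ let $D_\Gamma=(I-\Gamma^*\Gamma)^{1/2}$, and let
$\sD_\Gamma$ be the closure of $\ran D_\Gamma$. The standard relation
$\Gamma D_\Gamma=D_{\Gamma^*}\Gamma$ shows that
$\Gamma^*\sD_{\Gamma^*}\subset\sD_\Gamma$. It also makes the mixed terms cancel
on the left of the identity
\begin{equation}\label{rot}
\|\Gamma a+D_{\Gamma^*}b\|^2+\|D_\Gamma a-\Gamma^*b\|^2=\|a\|^2+\|b\|^2,
\qquad a\in\sM,\ b\in\sN.
\end{equation}

\subsection{The Schur algorithm}
The \textit{Schur parameters} $\Gamma_n$ of $\Theta\in\bS(\sM,\sN)$ are defined
as follows (see \cite{BC}, \cite[Subsection 1.2]{Arl}). Start from
$\Theta_0=\Theta$. Given $\Theta_n$, put $\Gamma_n=\Theta_n(0)$ and let
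$\Theta_{n+1}$ be the unique function in
$\bS(\sD_{\Gamma_n},\sD_{\Gamma_n^*})$ for which
\begin{equation}\label{alg}
\Theta_n(\lambda)=\Gamma_n+\lambda D_{\Gamma_n^*}\Theta_{n+1}(\lambda)
\bigl(I+\lambda\Gamma_n^*\Theta_{n+1}(\lambda)\bigr)^{-1}D_{\Gamma_n}.
\end{equation}
Since zero spaces are allowed, the recursion never stops. Taking adjoints in
\eqref{alg} and using $(I+XY)^{-1}X=X(I+YX)^{-1}$, one sees that
$\wt\Theta(\lambda):=\Theta(\bar\lambda)^*$ has the parameters $\Gamma_n^*$.
We abbreviate
\[
\Delta_n=D_{\Gamma_n}\cdots D_{\Gamma_1}D_{\Gamma_0}:\sM\to\sD_{\Gamma_n},
\qquad
\wt\Delta_n=D_{\Gamma_n^*}\cdots D_{\Gamma_1^*}D_{\Gamma_0^*}:
\sN\to\sD_{\Gamma_n^*}.
\]
These operators have dense ranges, because each factor maps onto a dense subset
of the domain of the next one.

\subsection{Analytic Toeplitz matrices}
If $F(\lambda)=\sum_{k\ge0}\lambda^kC_k$ is a holomorphic
$\bL(\sM,\sN)$-valued function, set $C_k=0$ for $k<0$ and
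\[
T_{F,n}=[C_{j-k}]_{j,k=0}^n:\sM^{n+1}\to\sN^{n+1}.
\]
This is multiplication by $F$ modulo $\lambda^{n+1}$, so $F\mapsto T_{F,n}$
respects sums, products and inverses. A constant function acts coordinatewise,
and we denote its matrix by the same letter. For $\Theta\in\bS(\sM,\sN)$ the
infinite matrix $T_\Theta=[C_{j-k}]_{j,k=0}^\infty$ represents multiplication
by $\Theta$ between Hardy spaces. Thus $T_\Theta:l_2(\sM)\to l_2(\sN)$ and its
sections $T_{\Theta,n}$ are contractions. Coordinates are numbered from zero,
and $\sM$ is regarded as the zeroth summand of $\sM^{n+1}$ and of $l_2(\sM)$;
likewise for $\sN$.

\subsection{The Schur problem}\label{problem}
Here one looks for the functions in $\bS(\sM,\sN)$ with prescribed Taylor
coefficients $C_0,\dots,C_N$. Put $T_N=[C_{j-k}]_{j,k=0}^N$ and
$\wt T_N=[C^*_{j-k}]_{j,k=0}^N$. We recall three classical facts
\cite{BC,FF}.
\begin{enumerate}
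\item[(a)] A solution exists exactly when $\|T_N\|\le1$. The data are then
called a \textit{Schur sequence}.
\item[(b)] The map $\Theta\mapsto\{\Gamma_n\}$ is a bijection of $\bS(\sM,\sN)$
onto the set of \textit{choice sequences}, that is, sequences of contractions
$\Gamma_0\in\bL(\sM,\sN)$,
$\Gamma_n\in\bL(\sD_{\Gamma_{n-1}},\sD_{\Gamma^*_{n-1}})$.
\item[(c)] $C_0=\Gamma_0$, and for $n\ge1$ the difference
$C_n-\wt\Delta_{n-1}^*\Gamma_n\Delta_{n-1}$ depends only on
$\Gamma_0,\dots,\Gamma_{n-1}$.
\end{enumerate}
By (c) and the density of the ranges, a Schur sequence and the parameters
$\Gamma_0,\dots,\Gamma_N$ determine each other. So the solutions correspond to
the continuations of $\Gamma_0,\dots,\Gamma_N$ to a choice sequence. Once
$C_0,\dots,C_{n-1}$ are fixed, the admissible $C_n$ fill an operator ball whose
center corresponds to $\Gamma_n=0$. The \textit{central solution} \cite{DFK}
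takes the center at every step, so it is the solution with $\Gamma_n=0$ for all
$n>N$.

\subsection{Conservative systems}\label{systems}
A \textit{conservative system} $\tau$ is given by a unitary operator
\[
U=\begin{bmatrix}D&C\\ B&A\end{bmatrix}:\sM\oplus\sH\to\sN\oplus\sH.
\]
Its \textit{transfer function} is
$\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B\in\bS(\sM,\sN)$. Put
\[
\sH_u=\bigcap_{j\ge0}\ker CA^j,\qquad \sH_v=\bigcap_{j\ge0}\ker B^*A^{*j}.
\]
The system is \textit{observable} if $\sH_u=\{0\}$, \textit{controllable} if
$\sH_v=\{0\}$, and \textit{simple} if $\sH_u\cap\sH_v=\{0\}$. Passing from $U$
to $U^*$ interchanges $\sH_u$ and $\sH_v$ and replaces $\Theta$ by $\wt\Theta$.

\subsection{Shorted operators}
The \textit{shorted operator} $S_\cK$ of a bounded operator $S\ge0$ to a
subspace $\cK$ is the nonnegative operator with quadratic form
\[
(S_\cK x,x)=\inf\{(Sx',x'):P_\cK x'=P_\cK x\}
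\]
(see \cite{Kr,AT}). Accordingly, for $f\in\sM$ we set
\begin{align*}
E_n(\Theta,f)&=\inf\{\|x\|^2-\|T_{\Theta,n}x\|^2:\ x\in\sM^{n+1},\ x_0=f\},\\
E_\infty(\Theta,f)&=\inf\{\|x\|^2-\|T_\Theta x\|^2:\ x\in l_2(\sM),\ x_0=f\}.
\end{align*}
The quadratic forms of $(D^2_{T_{\Theta,n}})_\sM$ and $(D^2_{T_\Theta})_\sM$
are then $x\mapsto E_n(\Theta,x_0)$ and $x\mapsto E_\infty(\Theta,x_0)$.

\subsection{The goal of this paper}
Arlinski\u{\i} \cite[Theorems 6.1 and 6.3]{Arl} proved that these two shorted
operators equal $\Delta_n^*\Delta_nP_\sM$ and its strong limit. (We use the
numbering of the arXiv version. The two results are restated together in
\cite[Theorem 2.3]{ArlCMV}.) His is the only proof in this generality that we
know of. For finite $n$ it uses the parametrization of contractive $2\times2$
block matrices, a formula for the shorted defects of such matrices, and
identities from \cite{BC} which already produce the products $\Delta_{n-1}$.
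For the limit it develops further properties of shorted operators
\cite[Section 5]{Arl}, including a semicontinuity theorem.

We give a proof that needs none of this. It uses the definitions above and the
identity \eqref{rot}, and it makes no distinction between degenerate and
nondegenerate parameters. It consists of Proposition \ref{step} and the proof
of Theorem \ref{main}. In the remainder of Section \ref{results} we recover the
four applications announced in \cite[Subsection 1.7]{Arl}. All these results
are due to Arlinski\u{\i}.

The ingredients of our argument are old. In the scalar case, the idea of
following the Hermitian form $I-T^*T$ through one step of the algorithm goes
back to Schur \cite{Schur}. Identity \eqref{rot} says that the Julia--Halmos
rotation is isometric; it is the familiar energy balance in one section of a
lattice filter or a layered medium \cite{Kai,FF}. Interchanging infima is the
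usual reason why shorting commutes with decreasing limits (cf.\ \cite{AT}).
Our contribution is the observation that these devices, applied directly to
$E_n$, prove the whole theorem.

\section{One step of the Schur algorithm}

\begin{proposition}\label{step}
For $\Theta\in\bS(\sM,\sN)$, $f\in\sM$ and $n\ge1$,
\[
E_n(\Theta,f)=E_{n-1}(\Theta_1,D_{\Gamma_0}f).
\]
\end{proposition}

\begin{proof}
Write $\Gamma=\Gamma_0$ and $Z=T_{\lambda\Theta_1,n}$. The matrix $Z$ is
strictly lower triangular. Hence $R=I+\Gamma^*Z$ is boundedly invertible on
$\sD_\Gamma^{n+1}$ and leaves the zeroth coordinate unchanged. By \eqref{alg},
$T_{\Theta,n}=\Gamma+D_{\Gamma^*}ZR^{-1}D_\Gamma$. For $x\in\sM^{n+1}$ put
$y=R^{-1}D_\Gamma x$. Then
\[
T_{\Theta,n}x=\Gamma x+D_{\Gamma^*}Zy,\qquad y=D_\Gamma x-\Gamma^*Zy,
\]
and \eqref{rot}, with $a=x$ and $b=Zy$, gives
\begin{equation}\label{balance}
\|x\|^2-\|T_{\Theta,n}x\|^2=\|y\|^2-\|Zy\|^2.
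\end{equation}
Let $x$ range over the vectors with $x_0=f$. Then $D_\Gamma x$ ranges over a
dense subset of
\[
\cA=\{y\in\sD_\Gamma^{n+1}:y_0=D_\Gamma f\}.
\]
So does $y$, because $R^{-1}$ is a homeomorphism of $\cA$ onto itself. Therefore
$E_n(\Theta,f)$ is the infimum over $\cA$ of the right side of
\eqref{balance}. Finally, if $y=(y',y_n)$ with $y'\in\sD_\Gamma^{n}$, then
$Zy=(0,T_{\Theta_1,n-1}y')$, and that right side equals
\[
\|y_n\|^2+\|y'\|^2-\|T_{\Theta_1,n-1}y'\|^2.
\]
Its infimum over $\cA$ is $E_{n-1}(\Theta_1,D_\Gamma f)$.
\end{proof}

\section{Main results}\label{results}

\subsection{The formulas for the shorted operators}

\begin{theorem}\label{main}
Let $\{\Gamma_n\}$ be the Schur parameters of $\Theta\in\bS(\sM,\sN)$. Then,
for every $n\ge0$,
\begin{align}
\bigl(D^2_{T_{\Theta,n}}\bigr)_\sM
&=D_{\Gamma_0}\cdots D_{\Gamma_{n-1}}D^2_{\Gamma_n}
D_{\Gamma_{n-1}}\cdots D_{\Gamma_0}P_\sM=\Delta_n^*\Delta_nP_\sM,\label{fin}\\
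\bigl(D^2_{T_{\wt\Theta,n}}\bigr)_\sN
&=D_{\Gamma^*_0}\cdots D_{\Gamma^*_{n-1}}D^2_{\Gamma^*_n}
D_{\Gamma^*_{n-1}}\cdots D_{\Gamma^*_0}P_\sN=\wt\Delta_n^*\wt\Delta_nP_\sN.
\label{fin*}
\end{align}
Moreover,
\begin{equation}\label{inf}
\bigl(D^2_{T_\Theta}\bigr)_\sM=\slim_{n\to\infty}\Delta_n^*\Delta_nP_\sM,
\qquad
\bigl(D^2_{T_{\wt\Theta}}\bigr)_\sN
=\slim_{n\to\infty}\wt\Delta_n^*\wt\Delta_nP_\sN.
\end{equation}
\end{theorem}

\begin{proof}
We have $E_0(\Theta,f)=\|f\|^2-\|\Gamma_0f\|^2=\|D_{\Gamma_0}f\|^2$. For
$n\ge1$, applying Proposition \ref{step} $n$ times yields
\[
E_n(\Theta,f)=E_0(\Theta_n,\Delta_{n-1}f)=\|\Delta_nf\|^2.
\]
This is \eqref{fin}.

For $x\in l_2(\sM)$ put $q_n(x)=\|x\|^2-\|T_{\Theta,n}(x_0,\dots,x_n)\|^2$.
Setting the later coordinates of $x$ equal to zero shows that
$\inf_{x_0=f}q_n(x)=E_n(\Theta,f)$. By triangularity,
$T_{\Theta,n}(x_0,\dots,x_n)$ consists of the first $n+1$ coordinates of
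$T_\Theta x$, so $q_n(x)$ decreases to $\|x\|^2-\|T_\Theta x\|^2$. Hence
\[
E_\infty(\Theta,f)=\inf_{x_0=f}\,\inf_n q_n(x)=\inf_n\,\inf_{x_0=f}q_n(x)
=\inf_n\|\Delta_nf\|^2.
\]
The nonnegative operators $\Delta_n^*\Delta_n$ decrease, so they converge
strongly, and we have just identified the quadratic form of their limit. This
is the first formula in \eqref{inf}. The two remaining formulas are the same
statements for $\wt\Theta$.
\end{proof}

\begin{remark}
For scalar $\Theta$, Szeg\H{o}'s infimum theorem turns \eqref{inf} into the
formula of Boyd \cite{Boyd} (see also \cite{PN}),
\[
\prod_{n\ge0}(1-|\Gamma_n|^2)
=\exp\Bigl(\frac1{2\pi}\int_0^{2\pi}\ln\bigl(1-|\Theta(e^{it})|^2\bigr)\,dt\Bigr).
\]
Relatives of Theorem \ref{main} for positive definite Toeplitz and
multi-Toeplitz kernels appear in \cite[Corollary 4.8]{BC} and \cite{Pop}, as is
pointed out in \cite{Arl}.
\end{remark}

\subsection{Controllability and observability}
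The next theorem is \cite[Theorem 6.6]{Arl}. There it is obtained from the
conservative realizations of all the functions $\Theta_n$ constructed in
\cite{ArlIt}. We need only the given system, and it need not be simple.

\begin{theorem}\label{state}
If $\Theta$ is the transfer function of a conservative system $\tau$, then
\[
\|P_{\ker D_{A^n}}Bf\|=\|\Delta_nf\|,\qquad
\|P_{\ker D_{A^{*n}}}C^*g\|=\|\wt\Delta_ng\|
\]
for all $n\ge0$, $f\in\sM$ and $g\in\sN$.
\end{theorem}

\begin{proof}
Since $I-A^*A=C^*C$ and $I-AA^*=BB^*$, telescoping gives
\begin{equation}\label{ker}
\ker D_{A^n}=\bigcap_{0\le j<n}\ker CA^j,\qquad
\ker D_{A^{*n}}=\bigcap_{0\le j<n}\ker B^*A^{*j}.
\end{equation}
Given $x\in\sM^{n+1}$, put $h_0=0$ and $(w_k,h_{k+1})=U(x_k,h_k)$ for
$0\le k\le n$. Then $w=T_{\Theta,n}x$. Summing the equalities
$\|x_k\|^2-\|w_k\|^2=\|h_{k+1}\|^2-\|h_k\|^2$, we get
\[
\|x\|^2-\|T_{\Theta,n}x\|^2=\|h_{n+1}\|^2
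=\Bigl\|\sum_{k=0}^nA^{n-k}Bx_k\Bigr\|^2.
\]
By Theorem \ref{main}, $\|\Delta_nf\|$ is therefore the distance from $A^nBf$
to $\sum_{j<n}A^jB\sM$. By \eqref{ker}, this distance is
\[
\sup\{|(Bf,A^{*n}h)|:\ h\in\ker D_{A^{*n}},\ \|h\|\le1\}.
\]
The operator $A^{*n}$ maps $\ker D_{A^{*n}}$ isometrically onto $\ker D_{A^n}$,
with inverse $A^n$. So the supremum equals $\|P_{\ker D_{A^n}}Bf\|$. For the
second formula, replace $U$ by $U^*$.
\end{proof}

\begin{corollary}\label{obs}
If in addition $\tau$ is simple, then
\begin{align*}
\tau\text{ is observable}&\iff\slim_{n\to\infty}\Delta_n^*\Delta_n=0
\iff\bigl(D^2_{T_\Theta}\bigr)_\sM=0,\\
\tau\text{ is controllable}&\iff\slim_{n\to\infty}\wt\Delta_n^*\wt\Delta_n=0
\iff\bigl(D^2_{T_{\wt\Theta}}\bigr)_\sN=0.
\end{align*}
\end{corollary}

\begin{proof}
By symmetry it is enough to treat the first line. The subspaces $\ker D_{A^n}$
decrease to $\sH_u$, so Theorems \ref{main} and \ref{state} give
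\[
\bigl(D^2_{T_\Theta}\bigr)_\sM\uphar\sM=\slim_{n\to\infty}\Delta_n^*\Delta_n
=B^*P_{\sH_u}B.
\]
It remains to show that $B^*\sH_u=\{0\}$ forces $\sH_u=\{0\}$. In that case,
for $h\in\sH_u$ we have $U^*(0,h)=(0,A^*h)$. Applying $U$ gives $CA^*h=0$ and
$AA^*h=h$, whence $A^*h\in\sH_u$. Thus $B^*A^{*j}h=0$ for all $j$, and
$h\in\sH_u\cap\sH_v=\{0\}$.
\end{proof}

A contraction is \textit{completely non-isometric} if it is isometric on no
nonzero invariant subspace, and \textit{completely non-co-isometric} if its
adjoint has this property.

\begin{corollary}\label{cni}
Let $V$ be a completely non-unitary contraction in $\sH$. Form $\Delta_n$ and
$\wt\Delta_n$ from its characteristic function
$\Psi(\lambda)=\bigl(-V+\lambda D_{V^*}(I-\lambda V^*)^{-1}D_V\bigr)\uphar\sD_V$.
Then
\begin{enumerate}
\item $V$ is completely non-isometric $\iff$
$\slim\wt\Delta_n^*\wt\Delta_n=0$ $\iff$
$\bigl(D^2_{T_{\wt\Psi}}\bigr)_{\sD_{V^*}}=0$;
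\item $V$ is completely non-co-isometric $\iff$
$\slim\Delta_n^*\Delta_n=0$ $\iff$
$\bigl(D^2_{T_\Psi}\bigr)_{\sD_V}=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The unitary operator
$\left[\begin{smallmatrix}-V&D_{V^*}\\ D_V&V^*\end{smallmatrix}\right]:
\sD_V\oplus\sH\to\sD_{V^*}\oplus\sH$ defines a system with transfer function
$\Psi$. By \eqref{ker}, $\sH_v=\bigcap_n\ker D_{V^n}$, which is the largest
invariant subspace on which $V$ is isometric. Similarly $\sH_u$ is the largest
such subspace for $V^*$. Their intersection is the subspace of the unitary part
of $V$ \cite[Theorem I.3.2]{SF}, so the system is simple. Now apply Corollary
\ref{obs}.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Corollary 6.9]{Arl} the two conditions on shorted
operators are interchanged. The unilateral shift, for which $\sD_V=\{0\}$,
confirms the order given here.
\end{remark}

\subsection{The central solution}
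The following statement contains \cite[Theorems 6.16 and 6.17]{Arl}.

\begin{theorem}
Every solution $\Theta$ of the Schur problem with data $C_0,\dots,C_N$
satisfies
\[
\bigl(D^2_{T_\Theta}\bigr)_\sM\uphar\sM\le\bigl(D^2_{T_N}\bigr)_\sM\uphar\sM,
\qquad
\bigl(D^2_{T_{\wt\Theta}}\bigr)_\sN\uphar\sN\le
\bigl(D^2_{\wt T_N}\bigr)_\sN\uphar\sN.
\]
In each of them equality holds if and only if $\Theta$ is the central solution.
\end{theorem}

\begin{proof}
We have $T_N=T_{\Theta,N}$ and
$\|\Delta_{n-1}f\|^2-\|\Delta_nf\|^2=\|\Gamma_n\Delta_{n-1}f\|^2$. So Theorem
\ref{main} gives
\[
E_N(\Theta,f)-E_\infty(\Theta,f)=\sum_{n>N}\|\Gamma_n\Delta_{n-1}f\|^2.
\]
The range of $\Delta_{n-1}$ is dense in the domain of $\Gamma_n$. Hence the sum
vanishes for all $f$ exactly when $\Gamma_n=0$ for all $n>N$. The same argument
applies to $\wt\Theta$.
\end{proof}

\subsection{Uniqueness of the solution}
We finish with \cite[Theorem 6.18]{Arl}.

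\begin{theorem}
For a Schur sequence $C_0,\dots,C_N$, the following are equivalent:
\begin{enumerate}
\def\labelenumi{\rm(\roman{enumi})}
\item there is exactly one solution of the Schur problem;
\item at least one of $\bigl(D^2_{T_N}\bigr)_\sM$ and
$\bigl(D^2_{\wt T_N}\bigr)_\sN$ is zero;
\item at least one of $\sM\cap\ran D_{T_N}$ and $\sN\cap\ran D_{\wt T_N}$ is
$\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{fin}, \eqref{fin*} and the density of the ranges of $\Delta_N$ and
$\wt\Delta_N$, condition (ii) means that $\sD_{\Gamma_N}=\{0\}$ or
$\sD_{\Gamma_N^*}=\{0\}$. If so, all later parameters act from, or into, a zero
space, and the choice sequence has only one continuation. If not, there is more
than one choice of $\Gamma_{N+1}$. Thus (i) and (ii) are equivalent. The
equivalence of (ii) and (iii) follows from Kre\u{\i}n's equality
$\ran S_\cK^{1/2}=\cK\cap\ran S^{1/2}$ \cite{Kr}.
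\end{proof}

\end{document}
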